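\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\we}{\wedge}
\newcommand{\dO}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\Dt}{\widetilde D}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\so}{\mathfrak{so}(1,3)}

\title{\Large On the coincidence of energy tensors in tetrad-affine gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

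\begin{document}
\maketitle

\begin{abstract}
We determine which gauge field theories coupled to tetrad-affine gravity have a canonical energy tensor equal to their stress-energy tensor. For first-order Lagrangians this happens exactly when the torsion does not appear. In higher order the canonical tensor depends on a choice of boundary terms. We prove that, for a polynomial Lagrangian of any order, a covariant choice giving exact coincidence exists if and only if field configurations that are constant along a vector field carry no energy flux. The criterion involves the stress-energy tensor alone. Among the polynomial couplings of undifferentiated torsion and matter, it allows precisely the couplings to the torsion trace and the Nieh-Yan term. It excludes the Levi-Civita forms of the Dirac and Hilbert Lagrangians.
\end{abstract}

PACS 2010: 02.40.-k, 04.20.Cv, 04.20.Fy.

\subsubsection*{Introduction}

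A Lagrangian field theory on curved spacetime has two energy tensors. The canonical tensor is read from the Noether current of a vector field, while the stress-energy tensor is a variational derivative with respect to the geometry. In metric gravity they differ by the Belinfante-Rosenfeld term~\cite{Bel,Ros,GM}. In tetrad-affine gravity the tetrad and the Lorentz connection are independent, and Canarutto~\cite{C} showed that the two tensors are then exactly equal for the Klein-Gordon, Dirac, gauge and gravitational Lagrangians. He also gave two constructions of the canonical tensor for Lagrangians containing derivatives of the tetrad.

The equality for minimally coupled matter goes back to the Sciama-Kibble theory~\cite{Kib,Lec}. For a general first-order Lagrangian, the Noether identities of Hehl, McCrea, Mielke and Ne'eman~\cite{HMMN} express the difference of the two tensors through the derivative of the Lagrangian with respect to the torsion; see also~\cite{OR}. Lompay and Petrov~\cite{LP,Lom} allow two covariant derivatives of matter and torsion. Ilin and Paston~\cite{IP} relate the canonical and metric tensors in any order in flat spacetime. Recently the Belinfante-Rosenfeld term has been derived from metric-affine balance laws~\cite{Ios} and from the boundary term of the action~\cite{Koi}. These works compute the difference for a given Lagrangian. We know of none that determines the theories in which it is absent. Beyond first order, one must also allow for the dependence of the Noether current on boundary terms~\cite{JKM,IW}.

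In this paper we address that converse problem. After extending the known identity to arbitrary order (Theorem~\ref{th:id}), we show that in first order the coincidence forces the torsion out of the Lagrangian (Theorem~\ref{th:first}). This rigidity fails in second order. Our main result, Theorem~\ref{th:main}, gives the necessary and sufficient condition that replaces it in all orders, and Theorem~\ref{th:alg} solves this condition for algebraic torsion couplings.

Spacetime is four-dimensional, all identities are off-shell, and vector fields are lifted by means of the connection, as in~\cite{C}. Lagrangians are smooth. The sufficiency part of Theorem~\ref{th:main} also requires the torsion-dependent terms to be polynomial.

\subsubsection{Tetrad-affine gravity}

Let $V=\mathbb R^4$ carry the Lorentz metric $g_{\lambda\mu}$. In a local orthonormal frame the tetrad is an invertible $V$-valued 1-form $\theta^\lambda$, and the connection is an $\so$-valued 1-form $\Gamma$ with curvature $R$. The exterior covariant differential is $D=\dO+\Gamma\we{}$, with the sign opposite to that of~\cite{C}. We write $i_\lambda$ for contraction with the frame dual to $\theta^\lambda$, and set
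\begin{gather*}
T^\nu=D\theta^\nu=\tfrac12T^\nu_{\lambda\mu}\,\theta^\lambda\we\theta^\mu,\qquad
\tau_\lambda=T^\mu_{\lambda\mu},\\
\eta=\theta^0\we\theta^1\we\theta^2\we\theta^3,\qquad \eta_\lambda=i_\lambda\eta .
\end{gather*}
Then $\theta^\mu\we\eta_\lambda=\delta^\mu_\lambda\eta$ and $D\eta_\lambda=T^\mu\we i_\mu\eta_\lambda=\tau_\lambda\eta$. An energy tensor will be written as a $V^*$-valued 3-form, $\Tc_\lambda=\Tc^\mu{}_\lambda\,\eta_\mu$.

The transposed connection $\Gamma^\nu{}_\mu+i_\mu T^\nu$ has the differential $\Dt$. For a vector field with frame components $X^\nu$ and a $V^*$-valued form $Z$,
\begin{gather}
\Dt X^\nu=DX^\nu+i_XT^\nu,\qquad \Dt Z_\nu=DZ_\nu-i_\nu T^\mu\we Z_\mu,\notag\\
\dO(X^\nu Z_\nu)=\Dt X^\nu\we Z_\nu+X^\nu\Dt Z_\nu .\label{eq:leib}
\end{gather}

\subsubsection{Gauge field theories of arbitrary order}

Let $G=\mathrm{Spin}_0(1,3)\times K$, with $K$ a compact gauge group, and let $\mathfrak g$ be its Lie algebra. We collect $\Gamma$ and the gauge field into a connection $\Ac$ with curvature $\Fc=(R,F)$, and let $D$ act accordingly. The matter field $\phi$ takes values in any finite-dimensional $G$-module. On 0-forms we put $\nabla_\lambda=i_\lambda D$.

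Let $y$ denote the collection of components $(\phi,T^\nu_{\lambda\mu},\Fc_{\lambda\mu})$, $\lambda<\mu$. For ordered multi-indices $I$ define $y_\emptyset=y$ and $y_{\lambda I}=\nabla_\lambda y_I$. These variables satisfy the Ricci and Bianchi identities
\begin{equation}\label{eq:RB}
y_{\lambda\mu I}-y_{\mu\lambda I}=\Fc_{\lambda\mu}\,y_I-T^\nu_{\lambda\mu}\,y_{\nu I},\qquad
DT^\nu=R^\nu{}_\mu\we\theta^\mu,\qquad D\Fc=0 .
\end{equation}

A form is \emph{natural} if its frame components are smooth $G$-equivariant functions of finitely many $y_I$. A choice of these functions, with the $y_I$ treated as independent, is a \emph{presentation}. Because of~\eqref{eq:RB}, a form can have many presentations. A Lagrangian is a natural 4-form $L=f\eta$. We call it \emph{minimal} if it has a presentation containing neither $T$ nor its derivatives; all couplings to curvature are allowed. The four basic Lagrangians of~\cite{C} are minimal, if the auxiliary field strength used there is counted as part of $\phi$.

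Given a presentation, define the Ostrogradsky momenta by descending recursion, starting from $P^I=0$ for long $I$:
\begin{equation}\label{eq:mom}
P^I=\frac{\de f}{\de y_I}-(\nabla_\lambda+\tau_\lambda)P^{\lambda I},\qquad
\pi^I=P^{\lambda I}\eta_\lambda .
\end{equation}
The last momentum $P^\emptyset$ defines a 4-form $\Ec$ and 2-forms $B_\nu$ and $\Pi$ by
\begin{equation*}
\delta y\,P^\emptyset\eta=\delta\phi\,\Ec
+\tfrac12\,\delta T^\nu_{\lambda\mu}\,\theta^\lambda\we\theta^\mu\we B_\nu
+\tfrac12\,\delta\Fc_{\lambda\mu}\,\theta^\lambda\we\theta^\mu\we\Pi .
\end{equation*}
We call $B$ the \emph{torsion momentum}. It vanishes for a minimal presentation, and is polynomial for a polynomial one.

\subsubsection{Energy tensors}

The stress-energy tensor $\Tc$ is the variational derivative with respect to the tetrad. Thus
\begin{equation}\label{eq:var}
\delta L=\mathsf E(\delta)+\dO\Theta(\delta),\qquad
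\mathsf E(\delta)=\delta\theta^\lambda\we\Tc_\lambda+\delta\Ac\we\Sc+\delta\phi\,\Ec ,
\end{equation}
where $\Sc$ comprises the spin and gauge currents and $\Theta$ is a boundary form. The horizontal lift of a vector field $X$ acts by
\begin{equation*}
\delta_X\theta=\Dt X,\qquad \delta_X\Ac=i_X\Fc,\qquad \delta_X\phi=i_XD\phi .
\end{equation*}
On natural forms $\delta_X=i_XD+Di_X$; in particular $\delta_Xy_I=X^\lambda y_{\lambda I}$. The Noether current is
\begin{equation*}
J(X)=i_XL-\Theta(\delta_X).
\end{equation*}
With each presentation we associate the canonical tensors
\begin{equation*}
\Uc_\lambda=i_\lambda L-\sum_I y_{\lambda I}\,\pi^I-i_\lambda\Fc\we\Pi,\qquad
\Uc'_\lambda=\Uc_\lambda-i_\lambda T^\nu\we B_\nu .
\end{equation*}
In first order these are the two constructions of~\cite{C}, in which the `derivative' of the tetrad is respectively zero and the torsion. The order of the derivatives in $y_{\lambda I}$ agrees with the one found in second order in~\cite{Lom}. The first-order case of the next statement is contained in~\cite{HMMN,OR}.

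\begin{theorem}\label{th:id}
For every presentation,
\begin{equation}\label{eq:Theta}
\Theta(\delta)=\sum_I\delta y_I\,\pi^I+\delta\Ac\we\Pi+\delta\theta^\nu\we B_\nu
\end{equation}
is a boundary form, and
\begin{equation}\label{eq:id}
\Tc=\Uc+\Dt B=\Uc'+DB,\qquad J(X)=X^\lambda\Tc_\lambda-\dO(X^\nu B_\nu).
\end{equation}
In particular $\Uc=\Uc'=\Tc$ for a minimal presentation of any order.
\end{theorem}

\begin{proof}
Varying $Dy_I=y_{\lambda I}\theta^\lambda$ gives
$\delta y_{\lambda I}\,\theta^\lambda-D\delta y_I=\delta\Ac\,y_I-y_{\lambda I}\,\delta\theta^\lambda$.
By~\eqref{eq:mom}, $(\de f/\de y_I)\,\eta=P^I\eta+D\pi^I$. Hence
\begin{equation*}
\delta L=\delta\theta^\lambda\we i_\lambda L+\delta y\,P^\emptyset\eta
+\sum_I\Bigl[(\delta\Ac\,y_I-y_{\lambda I}\,\delta\theta^\lambda)\we\pi^I+\dO(\delta y_I\,\pi^I)\Bigr].
\end{equation*}
In the second term insert
\begin{align*}
\tfrac12\,\delta T^\nu_{\lambda\mu}\,\theta^\lambda\we\theta^\mu
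&=D\delta\theta^\nu+\delta\Gamma^\nu{}_\mu\we\theta^\mu-\delta\theta^\lambda\we i_\lambda T^\nu,\\
\tfrac12\,\delta\Fc_{\lambda\mu}\,\theta^\lambda\we\theta^\mu
&=D\delta\Ac-\delta\theta^\lambda\we i_\lambda\Fc,
\end{align*}
and integrate $D\delta\theta$ and $D\delta\Ac$ by parts. This yields~\eqref{eq:var} with~\eqref{eq:Theta} and $\Tc=\Uc'+DB=\Uc+\Dt B$. Finally $J(X)=X^\lambda\Uc_\lambda-\Dt X^\nu\we B_\nu$, and~\eqref{eq:leib} gives the last identity.
\end{proof}

A Lagrangian is of \emph{first order} if $f=f(\phi,\nabla\phi,T,\Fc)$. These arguments can take arbitrary values at a point, so such a presentation is unique.

\begin{theorem}\label{th:first}
For a first-order Lagrangian, each of the identities $\Uc=\Tc$ and $\Uc'=\Tc$ holds if and only if $f$ is independent of $T$.
\end{theorem}

\begin{proof}
Here $B$ is dual to $\de f/\de T$ and is a function of $\phi,\nabla\phi,T,\Fc$. By Theorem~\ref{th:id} we must show that each of $\Dt B=0$ and $DB=0$ implies $B=0$. Fix a point, a 1-form $\kappa$, and a function $q$ that vanishes at the point and has differential $\xi$ there.

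Suppose $\Dt B=0$. Then $\widetilde R^\nu{}_\mu\we B_\nu=0$, where
$\widetilde R^\nu{}_\mu=R^\nu{}_\mu+D(i_\mu T^\nu)+i_\rho T^\nu\we i_\mu T^\rho$
is the curvature of the transposed connection. Add $\frac12q^2v^\nu\kappa$ to $\theta^\nu$, with $v\in V$. At the point, $B$ is unchanged and $\widetilde R^\nu{}_\mu$ changes by $v^\nu\xi_\mu\,\xi\we\kappa$. So $\xi_\mu\,\xi\we\kappa\we v^\nu B_\nu=0$ for all $v,\xi,\kappa$, and $B=0$.

Suppose $DB=0$. Add $\frac12q^2\varpi\kappa$ to $\Gamma$, with $\varpi\in\so$. At the point, $DB$ changes by $\xi\we\dot B(\varpi\,\xi\we\kappa)$, where $\dot B=\de B/\de R$. This must vanish, also with $\xi$ and $\kappa$ exchanged. Therefore every decomposable 2-form is an eigenvector of the map $\Omega\mapsto\dot B_\nu(\varpi\Omega)$. Two decomposable forms with a common factor span a plane of decomposable forms, so they have the same eigenvalue. It follows that
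\begin{equation*}
\dot B_\nu(\varpi\Omega)=c_\nu(\varpi)\,\Omega\qquad\text{for all 2-forms }\Omega .
\end{equation*}
Symmetry of the second derivatives of $B$, applied to two independent 2-forms, shows that $c_\nu$ does not depend on $R$. Hence $B_\nu=b_\nu+c_\nu(R)$, with $b_\nu$ independent of $R$.

Now $D^2B=0$ reads $R^\mu{}_\nu\we B_\mu=0$. For $R=\varpi\Omega$ with $\varpi$ invertible we get $\Omega\we b_\mu+c_\mu(\varpi)\,\Omega\we\Omega=0$ for all $\Omega$. Thus $b=0$ and $c(\varpi)=0$. Invertible matrices are dense in $\so$, so $B=0$.
\end{proof}

\noindent{\sc remark}: The theorem does not extend to second order. For
$f=\nabla_\lambda\tau^\lambda+\tfrac12\tau_\lambda\tau^\lambda$
the two terms of $P^\emptyset$ in~\eqref{eq:mom} cancel, so $B=0$ and
\begin{equation*}
\Tc_\lambda=\Uc_\lambda=\Uc'_\lambda=f\eta_\lambda-\nabla_\lambda\tau^\mu\,\eta_\mu .
\end{equation*}
No minimal Lagrangian has this stress-energy tensor. Indeed, when $\phi=0$ and $\Fc=0$, the stress-energy tensor of a minimal Lagrangian is a constant multiple of $\eta_\lambda$.

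\subsubsection{Energy flux}

In higher order there is no reason to prefer $L$ to a Lagrangian differing from it by a divergence, or~\eqref{eq:Theta} to another boundary form. We call $(L',\Theta')$ an \emph{admissible pair} for $L$ if:
\begin{itemize}
\item $L'=L-\dO\beta$, with $\beta$ a natural 3-form;
\item $\Theta'$ is a 3-form, linear in the variations and in finitely many of their covariant derivatives, with natural coefficients;
\item $\delta L'=\mathsf E(\delta)+\dO\Theta'(\delta)$.
\end{itemize}
The current of the pair is $J'(X)=i_XL'-\Theta'(\delta_X)$.

A local field configuration is \emph{steady} along a nowhere vanishing vector field $X$ if $\delta_X\theta$, $\delta_X\Ac$ and $\delta_X\phi$ vanish. Equivalently, in suitable coordinates and gauge, $X=\de_0$, $\Ac_0=0$, and all fields are independent of $x^0$. No field equation is imposed. Steadiness is stronger than stationarity, since it includes $i_X\Fc=0$.

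We say that $L$ is \emph{flux-free} if
\begin{equation}\label{eq:ff}
i_X(X^\lambda\Tc_\lambda)=0\qquad\text{on all steady configurations.}
\end{equation}
This means that $\Tc^\mu{}_\lambda X^\lambda$ is parallel to $X^\mu$. For timelike $X$, observers moving along $X$ then measure no energy flux.

\begin{theorem}\label{th:main}
Let $L$ have a presentation with polynomial torsion momentum; for instance, let $L$ be the sum of a polynomial Lagrangian and a smooth minimal one, both of any order. The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is flux-free.
\item[(b)] For some admissible pair, $J'(X)$ contains no derivatives of $X$, and so is the contraction of $X$ with a canonical tensor.
\item[(c)] For some admissible pair, $J'(X)=X^\lambda\Tc_\lambda$ for all fields and all $X$.
\end{enumerate}
The implications (b)$\,\Leftrightarrow\,$(c)$\,\Rightarrow\,$(a) hold for every smooth $L$.
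\end{theorem}

\begin{proof}[Proof of (b)$\,\Leftrightarrow\,$(c)$\,\Rightarrow\,$(a)]
For every admissible pair,
\begin{equation*}
\dO J'(X)=\delta_XL'-\dO\Theta'(\delta_X)=\mathsf E(\delta_X).
\end{equation*}
By~\eqref{eq:id}, $J'(X)-X^\lambda\Tc_\lambda$ is therefore closed for all $X$. Under (b) it has the form $X^\lambda\Delta_\lambda$. Replacing $X$ by $qX$ gives $\dO q\we X^\lambda\Delta_\lambda=0$ for every function $q$, so $\Delta=0$. (This localization argument is classical; compare~\cite{GM}.) Clearly (c) implies (b). On a steady configuration $J'(X)=i_XL'$, so (c) implies (a).
\end{proof}

The remaining implication is proved in the next section. First we show that asking only for equality of the tensors, rather than of the currents, does not evade the condition.

On a steady configuration $J(X)=i_XL$, and the Lie derivative of $X^\nu B_\nu$ along $X$ vanishes. Thus~\eqref{eq:id} gives $i_X(X^\lambda\Tc_\lambda)=-\dO\,i_X(X^\nu B_\nu)$, and $L$ is flux-free exactly when
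\begin{equation}\label{eq:closed}
\dO\,i_X(X^\nu B_\nu)=0\qquad\text{on all steady configurations.}
\end{equation}

\begin{proposition}\label{pr:nogo}
If $\Uc=\Tc$ or $\Uc'=\Tc$ for some smooth presentation of $L$, of any order, then $L$ is flux-free.
\end{proposition}

\begin{proof}
On steady configurations $X^\lambda\Uc_\lambda=i_XL$, which settles the first case.

In the second case $DB=0$. Restrict to steady configurations with $X=\de_0$; these are unconstrained fields on $\mathbb R^3$. The 1-forms $h_\nu=i_XB_\nu$ on $\mathbb R^3$ satisfy $Dh=\delta_XB-i_XDB=0$, and hence $R^\mu{}_\nu\we h_\mu=0$. We show that $h=0$, which implies~\eqref{eq:closed}.

Let $r\ge1$ bound the order of $h$ in $\Gamma$. Let $\sigma(\xi)$ be the symbol of order $r$ of the linearization of $h$ with respect to $\Gamma$. From $Dh=0$ we get $\xi\we\sigma(\xi)=0$, so $\sigma(\xi)=\xi\,s$, where $s$ maps $\so$-valued 1-forms to $V^*$. The $4\times4$ matrix $R\we\xi$ is invertible for a dense set of jets and covectors.

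If $r\ge2$, linearizing $R\we h=0$ gives $(R\we\xi)s=0$. Hence $\sigma=0$ and $r$ can be lowered. So we may take $r=1$, and then $s$ is independent of $\xi$. The first-order symbol of $R\we h=0$, evaluated on $\varpi\kappa$, is
\begin{equation*}
\varpi^\mu{}_\nu\,\xi\we\kappa\we h_\mu+R^\mu{}_\nu\we\xi\;s_\mu(\varpi\kappa)=0 .
\end{equation*}
Taking $\kappa=\xi$ gives $s=0$. The first term then gives $h=0$.
\end{proof}

\subsubsection{Boundary terms}

We now prove that (a) implies (c). Call a natural $V^*$-valued 2-form $B$ \emph{removable} if, for all fields and all $X$,
\begin{equation}\label{eq:rem}
X^\nu B_\nu=i_X\beta+\dO(X^\nu Z_\nu)+Y(\delta_X).
\end{equation}
Here $\beta$ and $Z$ are natural forms, and $Y$ is a 2-form linear in the variations and their covariant derivatives, with natural coefficients. Removable forms satisfy~\eqref{eq:closed}.

If the torsion momentum is removable, take $L'=L-\dO\beta$ and $\Theta'=\Theta-\delta\beta-\dO Y$. This pair is admissible, and by~\eqref{eq:id}
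\begin{equation*}
J'(X)=J(X)+\dO\,i_X\beta+\dO Y(\delta_X)=X^\lambda\Tc_\lambda .
\end{equation*}
So it suffices to prove that \emph{every polynomial natural $B$ satisfying~\eqref{eq:closed} is removable}. We reduce this to a flat model by a filtration argument of the kind used in local BRST cohomology~\cite{BBH}. In the flat model the problem is solved for each $X$ separately, and the difficulty is to make the solution polynomial in $X$. For this we use Koszul resolutions on projective space and Castelnuovo-Mumford regularity~\cite{Wey,Laz}.

\smallbreak\noindent{\sc the flat model}.
Give $\phi_I$ and $T_I$ \emph{degree} $1$ and \emph{weight} $1+|I|$. Give $\Fc_I$ degree $2$ and weight $2+|I|$. The degree of a monomial never exceeds its weight. The identities~\eqref{eq:RB} are homogeneous in weight. Their parts of lowest degree say that derivatives commute and that $T$ and $\Fc$ are closed.

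Accordingly, consider polynomial fields on $V$: a matter field $\varphi$, a closed $V$-valued 2-form $t$, and a closed $\mathfrak g$-valued 2-form $\ff$. Let $N_0$ be the span of their Taylor coefficients, regarded as linear functions of the fields, and let $\Pc=\Sym N_0$. Replacing $y_I$ by $\de_I(\varphi,t,\ff)$ maps the polynomials in the $y_I$ onto $\Pc$. The kernel is generated by the lowest-degree parts of~\eqref{eq:RB} and of their derivatives. Forms with coefficients in $\Pc$ have the total differential $\dO=\dO x^\lambda\we\de_\lambda$.

For a constant vector $X\ne0$, let $\Sigma_X$ be the space of fields with
\begin{equation*}
\de_X\varphi=0,\qquad \de_Xt=0,\qquad i_X\ff=0 .
\end{equation*}
If $X=\de_0$, these are exactly the fields of the form
\begin{equation}\label{eq:pot}
\varphi,\qquad t=\dO(u\,\dO x^0+e_j\,\dO x^j),\qquad \ff=\dO(a_j\,\dO x^j),
\end{equation}
where $\varphi,u,e_j,a_j$ are arbitrary polynomials in $x^1,x^2,x^3$. The general linear group, acting on points and form indices only, permutes the spaces $\Sigma_X$ transitively.

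We complexify, and let $[X]$ range over $\mathbb P^3$. As usual $\Oc(m)$ is the sheaf of functions homogeneous of degree $m$ in $X$. Let $\Cc$ be the vector bundle on $\mathbb P^3$ whose fibre at $[X]$ consists of the polynomial functions on $\Sigma_X$. All constructions are graded by degree and weight, and are finite-dimensional in each weight.

\begin{lemma}\label{le:reg}
\begin{enumerate}
\item[(i)] $\mathrm H^1(\mathbb P^3,\Cc(-1))=0$.
\item[(ii)] For $m\ge0$, every global section of $\Cc(m)$ is the restriction of an element of $\Pc[X]$ homogeneous of degree $m$ in $X$.
\item[(iii)] An element of $\Pc[X]$ that is linear in $X$ and vanishes on every $\Sigma_X$ is a $\Pc$-linear combination of the elements $X^\nu\de_\nu n$, $n\in N_0$, and $X^\nu\de_I\ff_{\nu\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi',t'$ be fields of the same kind as $\varphi,t$. Let $a$ and $\chi$ be a $\mathfrak g$-valued 1-form and 0-form. Consider
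\begin{equation*}
0\to\Sigma_X\to\{(\varphi,t,\ff)\}\to\{(\varphi',t',a)\}\to\{\chi\}\to0,
\end{equation*}
with the maps $(\varphi',t',a)=(\de_X\varphi,\de_Xt,i_X\ff)$ and $\chi=i_Xa$. This sequence is exact. Indeed $\de_X$ is surjective on polynomials, and hence on closed 2-forms, by passing to a potential. If $i_Xa=0$, choose $a'$ with $\de_Xa'=a$ and $i_Xa'=0$; then $i_X\dO a'=a$. Surjectivity of the last map is clear.

Let $N_1$ and $N_2$ be the spans of the Taylor coefficients of $(\varphi',t',a)$ and of $\chi$, graded so that the maps are homogeneous. Dualizing, we see that the complex of vector bundles
\begin{equation*}
N_2\otimes\Oc(-2)\to N_1\otimes\Oc(-1)\to N_0\otimes\Oc
\end{equation*}
is, in each fibre, the direct sum of $\Sigma_X^*$ and an acyclic complex. Its graded symmetric algebra is therefore a resolution
\begin{equation*}
\cdots\to\Kc_2\to\Kc_1\to\Kc_0\to\Cc\to0,\qquad
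\Kc_j=\bigoplus_{p+2q=j}\Pc\otimes\Lambda^pN_1\otimes\Sym^qN_2\otimes\Oc(-j),
\end{equation*}
which is finite in each weight.

On $\mathbb P^3$, line bundles have no $\mathrm H^1$ or $\mathrm H^2$, and $\mathrm H^3(\Oc(l))=0$ for $l\ge-3$~\cite[Theorem III.5.1]{Har}. Hence $\mathrm H^{1+j}(\Oc(l-j))=0$ for all $j\ge0$ and $l\ge-1$. It follows that a sheaf has vanishing $\mathrm H^1$ if it has a finite resolution whose $j$-th term is a sum of copies of $\Oc(l-j)$, with $l\ge-1$.

Applied to $\Cc(-1)$, this gives (i). Applied to $\ker(\Kc_0\to\Cc)(m)$, for which $l=m-1$, it gives (ii). Applied to $\ker(\Kc_1\to\Kc_0)(1)$, for which $l=-1$, it shows that a section of $\Kc_0(1)$ vanishing in $\Cc(1)$ comes from $\mathrm H^0(\Kc_1(1))=\Pc\otimes N_1$. This is (iii).
\end{proof}

\begin{lemma}\label{le:poi}
Fix $X\ne0$. Let $\alpha$ be a 1-form whose coefficients are polynomials on $\Sigma_X$ without constant term, and suppose $i_X\alpha=0$ and $\dO\alpha=0$. Then
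\begin{equation*}
\alpha=\dO\zeta+c_\nu\,i_Xt^\nu
\end{equation*}
for unique constants $c_\nu$ and a unique polynomial $\zeta$ on $\Sigma_X$ without constant term.
\end{lemma}

\begin{proof}
Take $X=\de_0$ and use~\eqref{eq:pot}. We apply the algebraic Poincar\'e lemma~\cite{BBH,Olv} in the following form. An identically closed 1-form on $\mathbb R^3$, whose coefficients are polynomials without constant term in unconstrained fields and their derivatives, is the differential of such a polynomial; and an identically closed 0-form is constant. Thus $\alpha=\dO\zeta_1$, where $\zeta_1$ is a polynomial in $\varphi,u,e_j,a_j$ and their derivatives.

The form $\alpha$ is unchanged when gradients of arbitrary functions are added to $e_j$ and $a_j$. The corresponding infinitesimal variation of $\zeta_1$ is closed, hence constant. It is also linear in the arbitrary functions, so it is zero. Likewise $\alpha$ is unchanged by constant shifts of $u$, so $\de\zeta_1/\de u^\nu$ is a constant $-c_\nu$.

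Therefore $\zeta=\zeta_1+c_\nu u^\nu$ depends only on $\varphi$, $\dO u$, the curls of $e$ and $a$, and their derivatives. It is thus a polynomial on $\Sigma_X$. Since $i_Xt=-\dO u$, the formula follows. Uniqueness holds because $\zeta_1$ is unique.
\end{proof}

\begin{lemma}\label{le:flat}
Let $b_\nu$ be a $G$-equivariant $V^*$-valued 2-form with coefficients in $\Pc$, homogeneous of degree $k\ge1$. Suppose that $\dO\,i_X(X^\nu b_\nu)=0$ on $\Sigma_X$ for all real $X\ne0$. Then
\begin{equation}\label{eq:dec}
b_\nu=c\,(t_\nu-i_\nu t^\mu\we\dO x_\mu)+\dO Z_\nu+i_\nu\beta
+\sum_n(\de_\nu n)\,Y^n+\sum_{I}\de_I\ff_{\nu\mu}\,Y^{I\mu},
\end{equation}
where $c$ is a constant, $n$ runs over a basis of $N_0$, and $Z,\beta,Y$ are real equivariant forms with coefficients in $\Pc$. Every term has degree $k$, and involves only weights occurring in $b$.
\end{lemma}

\begin{proof}
Real points are Zariski dense in $\mathbb P^3$, so the hypothesis holds for complex $X$ too. The form $\alpha=i_X(X^\nu b_\nu)$ is a section of $V^*\otimes\Cc(2)$. By Lemma~\ref{le:poi}, it lies at every point in the image of the fibrewise injective bundle map $(\zeta,c)\mapsto\dO\zeta+c_\nu i_Xt^\nu$. Hence $\zeta$ and $c_\nu$ are global sections of $\Cc(2)$ and $\Oc(1)$.

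By uniqueness $c_\nu(X)$ is Lorentz equivariant, so $c_\nu=2cX_\nu$. By Lemma~\ref{le:reg}(ii), $\zeta=\zeta_{\nu\mu}X^\nu X^\mu$ with $\zeta_{\nu\mu}\in\Pc$. Put $Z_\nu=-\zeta_{\nu\mu}\dO x^\mu$. On $\Sigma_X$ we have
\begin{equation*}
i_X(X^\nu\dO Z_\nu)=\dO\zeta,\qquad
i_X\bigl(X^\nu(t_\nu-i_\nu t^\mu\we\dO x_\mu)\bigr)=2X_\nu\,i_Xt^\nu .
\end{equation*}
After subtracting the first two terms of~\eqref{eq:dec}, we may therefore assume $\alpha=0$ on every $\Sigma_X$.

The contractions $i_X$ form an exact sequence of vector bundles
\begin{equation*}
0\to\Lambda^4V^*\otimes\Cc(-1)\to\Lambda^3V^*\otimes\Cc\to\Lambda^2V^*\otimes\Cc(1)\to V^*\otimes\Cc(2).
\end{equation*}
By Lemma~\ref{le:reg}(i), $X^\nu b_\nu=i_X\beta$ on every $\Sigma_X$, for a global section $\beta$ of $\Lambda^3V^*\otimes\Cc$. By (ii) we can take $\beta$ with coefficients in $\Pc$. Applying (iii) to $X^\nu b_\nu-i_X\beta$ gives~\eqref{eq:dec}.

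The right-hand side of~\eqref{eq:dec} is a real, graded, equivariant linear function of $c,Z,\beta,Y$. Finite-dimensional $G$-modules are completely reducible. So we may take real parts, homogeneous components and invariant parts.
\end{proof}

\begin{proof}[Proof of (a)$\,\Rightarrow\,$(c)]
Let $B$ be a polynomial natural form satisfying~\eqref{eq:closed}. Present it by terms of weight at most $w$ and degree at least $k$. We can start with $k=1$, as there is no nonzero Lorentz-invariant tensor with three indices. Let $b$ be the image in the flat model of the part of degree $k$.

Given a real $X$ and an element of $\Sigma_X$, choose potentials $e$ and $a$ for $t$ and $\ff$ as in~\eqref{eq:pot}. For small $\varepsilon$, the fields
\begin{equation*}
\theta=\dO x+\varepsilon e,\qquad \Ac=\varepsilon^2a,\qquad \phi=\varepsilon\varphi
\end{equation*}
are steady along $X$ near the origin. On them $B=\varepsilon^kb+O(\varepsilon^{k+1})$. Thus~\eqref{eq:closed} implies the hypothesis of Lemma~\ref{le:flat}, and $b$ has the form~\eqref{eq:dec}.

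Lift $Z,\beta,Y$ to equivariant polynomials in the $y_I$, preserving degree and weight. Each term of~\eqref{eq:dec} is then the lowest-degree part of a removable polynomial form with the same weights:
\begin{itemize}
\item The first two terms come from $c\,\Dt\theta_\nu$ and $\Dt Z_\nu$. These are removable by~\eqref{eq:leib}, since $\Dt X=\delta_X\theta$.
\item The third comes from $i_\nu\beta$.
\item The fourth comes from a form $\sum y_{\nu I}Y^I$. This is removable since $X^\nu y_{\nu I}=\delta_Xy_I$.
\item For the fifth, expand $\nabla_I(\delta_X\Ac)_\mu=\nabla_I(X^\nu\Fc_{\nu\mu})$, replacing $DX$ by $\delta_X\theta-i_XT$ whenever it appears. The result is $X^\nu(\nabla_I\Fc_{\nu\mu}+\cdots)$ plus terms linear in $\delta_X\theta$ and its derivatives. The dots have the same weight and higher degree. So $\sum(\nabla_I\Fc_{\nu\mu}+\cdots)Y^{I\mu}$ is removable.
\end{itemize}

Subtract these forms from $B$. The difference still satisfies~\eqref{eq:closed}, and its part of degree $k$ has zero image in the flat model. By~\eqref{eq:RB} and complete reducibility, that part can be rewritten equivariantly as terms of higher degree and the same weights. We have raised $k$ by one without raising $w$. Since degree never exceeds weight, nothing remains after at most $w$ steps. Hence $B$ is removable, and Theorem~\ref{th:main} is proved.
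\end{proof}

\subsubsection{Torsion couplings}

Suppose a smooth Lagrangian, of any order, contains the torsion only through $\tau$ and its covariant derivatives. The torsion part of $\delta y\,P^\emptyset$ then has the form $v^\lambda\delta\tau_\lambda$. This means that $B_\nu=i_\nu\beta$ with $\beta=v^\lambda\eta_\lambda$. So $B$ is removable, and all these theories admit the exact coincidence. For algebraic couplings there is only one further possibility.

\begin{theorem}\label{th:alg}
Let $L_0$ be minimal, and let $p(\phi,T)$ be an invariant polynomial in the undifferentiated matter field and torsion. Then $L_0+p\,\eta$ satisfies the conditions of Theorem~\ref{th:main} if and only if
\begin{equation*}
p\,\eta=p_1(\phi,\tau)\,\eta+c\,T^\nu\we T_\nu
\end{equation*}
for an invariant polynomial $p_1$ and a constant $c$.
\end{theorem}

\begin{proof}
The torsion momentum of $T^\nu\we T_\nu$ is
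\begin{equation}\label{eq:NY}
2T_\nu=\Dt\theta_\nu+i_\nu(T^\mu\we\theta_\mu),
\end{equation}
which is removable. This proves sufficiency.

Conversely, assume~\eqref{eq:closed}. The scaling $\theta\mapsto s^{-1}\theta$, $\phi\mapsto s\phi$ preserves steadiness, so each component of $B$ of fixed weight satisfies~\eqref{eq:closed} separately. Such a component is also homogeneous in degree, and as in the previous proof it has the form~\eqref{eq:dec}. Delete from~\eqref{eq:dec} all monomials containing $\ff$ or a derivative, and sum over the components. This gives
\begin{equation*}
B_\nu=c\,\Dt\theta_\nu+i_\nu\beta(\phi,T).
\end{equation*}
By~\eqref{eq:NY}, the torsion momentum of $p\,\eta-c\,T^\nu\we T_\nu$ has the form $i_\nu(v^\lambda\eta_\lambda)$. Its variation with respect to $T$ is therefore $v^\lambda\delta\tau_\lambda\,\eta$, so it depends on $T$ only through $\tau$.
\end{proof}

The exceptional term is equivalent to a minimal one by the Nieh-Yan identity~\cite{NY}. Of the five-dimensional space of invariants quadratic in the torsion, only the span of $\tau_\lambda\tau^\lambda\eta$ and $T^\nu\we T_\nu$ is allowed.

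Two standard Lagrangians fail the criterion when regarded as functions of $(\theta,\Gamma)$. The Dirac Lagrangian built with the Levi-Civita connection differs from the tetrad-affine one by a coupling of the axial current to $T^\mu\we\theta_\mu$. Theorem~\ref{th:alg} excludes this coupling. For the Hilbert Lagrangian of the Levi-Civita connection, take $\Ac=0$, $\phi=0$ and any tetrad independent of $x^0$. Condition~\eqref{eq:ff} would force the components $E^j{}_0$, $j=1,2,3$, of the Einstein tensor to vanish for every stationary metric, which is false.

In both cases no admissible pair gives the coincidence. By Proposition~\ref{pr:nogo}, no presentation of any Lagrangian with the same stress-energy tensor gives $\Uc=\Tc$ or $\Uc'=\Tc$.

\subsubsection{Divergences}

Combining $\dO J(X)=\mathsf E(\delta_X)$ with~\eqref{eq:leib} and~\eqref{eq:id} gives, in every order, the familiar Noether identity~\cite{HMMN}
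\begin{equation*}
D\Tc_\lambda=i_\lambda T^\nu\we\Tc_\nu+i_\lambda\Fc\we\Sc+\nabla_\lambda\phi\,\Ec .
\end{equation*}
It holds separately for each sector of a theory. When a sector satisfies the conditions of Theorem~\ref{th:main}, its canonical tensor obeys this same balance law, with no superpotential added.

\subsubsection{Conclusions}

In first order, the coincidence of the two energy tensors characterizes minimal Lagrangians. In higher order it holds for a strictly larger class of theories. For polynomial torsion couplings in any order, the only obstruction to achieving it by covariant boundary terms is the energy flux of steady configurations. When that flux vanishes, the boundary terms are obtained in finitely many steps of linear algebra.

We have not proved sufficiency for general non-polynomial torsion couplings or in other dimensions, and we have not considered coincidence that holds only on-shell.

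\end{document}
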